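# FEDOSOV MANIFOLDS WITH PRESCRIBED CURVATURE

Claude

*Autonomous unpublished manuscript*

## 0. Introduction.

**A.** A symplectic form does not single out a connection. A *Fedosov manifold* is a symplectic manifold $(M,\omega)$ together with a *symplectic connection* $\Gamma$, i.e. a symmetric connection preserving $\omega$. Since $\Gamma$ can be chosen in many ways, it is natural to ask how freely its curvature can be prescribed.

I.Gelfand, V.Retakh and M.Shubin [GRS] proved that every local invariant of a Fedosov manifold is a function of $\omega$ and of the covariant derivatives of the curvature tensor. They determined the values which the curvature tensor and its first derivative can take at one point ([GRS], Theorems 5.13 and 5.18), and realized these values by germs of Fedosov structures. They also introduced the Einstein equation $K_{ij}=0$, where $K$ is the Ricci tensor.

In this paper we extend their realization theorem to derivatives of all orders and to arbitrary symplectic manifolds. In dimension $n\ge4$ we prescribe, at the same time, the Ricci tensor on the whole manifold.

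**B.** In Sect.1 we prove that the symmetries of the curvature tensor, the Bianchi identities and the Ricci identity, together with their derivatives, are a complete system of identities in every order. In particular, the additional integrability identity in Theorem 5.18 of [GRS] can be omitted.

This part is elementary and has classical models. The Riemannian analogue is due to O.Kowalski and M.Belger [KB]. Jets of Fedosov structures were described through normal tensors in [GRS] and, more completely, by A.Gordillo-Merino, R.Martínez-Bohórquez and J.Navarro-Garmendia [GMN]. Their moduli were studied by S.Dubrovskiy [D].

**C.** Our main results are global. They are proved in Sect.4 and Sect.5. Let $(M,\omega)$ be any symplectic manifold of dimension $n\ge4$, compact or not.

1) *Every smooth symmetric 2-tensor on $M$ is the Ricci tensor of a symplectic connection. The space of these connections is weakly contractible. Along any closed subset one can prescribe the infinite jet of any connection which solves the equation to infinite order there* (Theorem 4.2 and Corollary 4.3).

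2) *Every finite or infinite sequence of tensors at a point which satisfies the identities of Sect.1 and has vanishing Ricci contractions is the sequence of covariant derivatives of the curvature of a Ricci flat symplectic connection defined on all of $M$* (Theorem 5.1).

The first statement is a relative and parametric $h$-principle in the sense of M.Gromov [G]. Both statements fail for $n=2$. If $M$ is closed and the data are real-analytic, we also obtain a real-analytic connection with the given Ricci tensor (Theorem 5.4).

**D.** Ricci flat symplectic connections are *preferred* in the sense of F.Bourgeois and M.Cahen [BC]: the complete symmetrization of $\nabla K$ vanishes. The survey [BCGRS], Sect.3, poses as a basic problem whether a given symplectic manifold has a preferred connection. The answer was known for closed surfaces. In higher dimensions there were classes of examples, such as Kähler–Einstein manifolds, compact coadjoint orbits, and the Ricci flat manifolds obtained by induction by M.Cahen and S.Gutt [CG]. Our results give a positive answer for every symplectic manifold of dimension at least 4.

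For general linear connections, the local analytic problem of prescribing the Ricci tensor was studied by J.Gasqui [Ga] and by B.Opozda and W.Mikulski [OM].

**E.** The analysis is done in Sect.2 and Sect.3. In Darboux coordinates the Ricci tensor is a divergence plus a quadratic term. The divergence can be inverted inside a ball, up to finitely many obstructions, and the quadratic term is used to cancel them.

This idea comes from the obstruction-free gluing of initial data in general relativity, due to S.Czimek and I.Rodnianski [CR], and from its treatment with Bogovskii operators by Y.Mao, S.-J.Oh and Z.Tao [MOT]. There the quadratic terms are subject to a positivity condition. Here they can take arbitrary values (Lemma 2.2), and this is why no global obstruction appears.

## 1. Curvature identities of all orders.

Manifolds are second countable and without boundary, and all data are $C^\infty$ unless stated otherwise. We use the conventions of [GRS]:
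$$\omega^{ik}\omega_{kj}=\delta^i_j,\qquad \Gamma_{ijk}=\omega_{il}\Gamma^l_{jk},\qquad R_{ijkl}=\omega(\partial_i,R(\partial_k,\partial_l)\partial_j),$$
$$K_{ij}=\omega^{kl}R_{likj},\qquad R_{ijkl,a_1,\dots,a_r}=\nabla_{a_r}\cdots\nabla_{a_1}R_{ijkl}.$$
The symplectic connections form an affine space over the completely symmetric 3-tensors. In Darboux coordinates they correspond to arbitrary completely symmetric $\Gamma_{ijk}$, and
$$R_{ijkl}=\partial_k\Gamma_{ijl}-\partial_l\Gamma_{ijk}+\omega^{mp}(\Gamma_{pjl}\Gamma_{ikm}-\Gamma_{pjk}\Gamma_{ilm}).\tag{1.1}$$

**Definition 1.1.** Let $0\le N\le\infty$. A family of tensors $R_{ijkl,a_1,\dots,a_r}$, $0\le r<N+1$, at a point of $M$ is a *curvature sequence of order $N$* if it satisfies the following identities and their formal derivatives, as far as the order $N$ allows:

(a) $R_{ijkl}=-R_{ijlk}$;

(b) $R_{ijkl}=R_{jikl}$;

(c) $R_{ijkl}+R_{iklj}+R_{iljk}=0$;

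(d) $R_{ijkl,m}+R_{ijlm,k}+R_{ijmk,l}=0$;

(e) for every member $T$ of the family,
$$T_{i_1\dots i_q,a,b}-T_{i_1\dots i_q,b,a}=\sum_{\nu=1}^q\omega^{mp}R_{pi_\nu ab}\,T_{i_1\dots i_{\nu-1}m\,i_{\nu+1}\dots i_q}.$$

A formal derivative is obtained by appending subscripts according to the Leibniz rule, with $\omega$ treated as constant.

**Lemma 1.2.** *Let $\rho_{ijkl}(x)$ be homogeneous polynomials of degree $r$ which satisfy* (a), (b), (c) *and*
$$\partial_m\rho_{ijkl}+\partial_k\rho_{ijlm}+\partial_l\rho_{ijmk}=0.$$
*Then $\rho_{ijkl}=\partial_kA_{ijl}-\partial_lA_{ijk}$, where $A_{ijk}$ is completely symmetric and homogeneous of degree $r+1$.*

**Proof.** We apply the Poincaré lemma for homogeneous polynomial forms three times. First, $\rho_{ijkl}=\partial_kB_{ijl}-\partial_lB_{ijk}$ with $B_{ijl}=B_{jil}$.

Put $\beta_{ijl}=B_{ijl}-B_{ilj}$. By (c),
$$\partial_k\beta_{ijl}+\partial_j\beta_{ilk}+\partial_l\beta_{ikj}=\rho_{ijkl}+\rho_{iljk}+\rho_{iklj}=0.$$
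Hence $\beta_{ijl}=\partial_jc_{il}-\partial_lc_{ij}$ for some $c$.

The symmetry of $B$ gives $\beta_{ijl}+\beta_{jli}+\beta_{lij}=0$. This says that the 2-form $c_{ij}-c_{ji}$ is closed, so it equals $\partial_iu_j-\partial_ju_i$ for some $u$. Replacing $c_{ij}$ by $c_{ij}+\partial_ju_i$, we make $c$ symmetric without changing $\beta$. Now $A_{ijl}=B_{ijl}+\partial_lc_{ij}$ is symmetric in $i,j$ and in $j,l$, and it has the required property. $\square$

**Theorem 1.3.** *Let $Z$ be a closed discrete subset of a symplectic manifold $M$, and let tensors $R_{ijkl,a_1,\dots,a_r}$, $0\le r<N+1$, be given at each point of $Z$. They are the covariant derivatives of the curvature of a symplectic connection on $M$ if and only if they form a curvature sequence at each of these points.*

**Proof.** The identities (a)–(d) hold on every Fedosov manifold ([GRS], Sect.2 and Proposition 5.15), and (e) is the Ricci identity. This proves the necessity.

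For the converse, take Darboux coordinates centered at a point of $Z$. Suppose that a polynomial $\Gamma$ realizes the given tensors of orders less than $r$. For $r=0$ we start with $\Gamma=0$. Let $D_{ijkl,a_1,\dots,a_r}$ be the given tensor of order $r$ minus the one produced by $\Gamma$ at $0$.

The tensor $D$ satisfies the differentiated identities (a)–(d). By (e), the effect of interchanging two adjacent subscripts $a_\nu$ is determined by the tensors of orders at most $r-2$, which are the same for both families. Therefore $D$ is symmetric in $a_1,\dots,a_r$, and Lemma 1.2 applies to
$$\rho_{ijkl}=\frac1{r!}D_{ijkl,a_1,\dots,a_r}x^{a_1}\cdots x^{a_r}.$$

By (1.1), $R_{ijkl,a_1,\dots,a_r}$ equals $\partial_{a_1}\cdots\partial_{a_r}(\partial_k\Gamma_{ijl}-\partial_l\Gamma_{ijk})$ plus a polynomial in the derivatives of $\Gamma$ of orders at most $r$. So adding to $\Gamma$ the tensor $A$ from the lemma corrects the derivative of order $r$ at $0$ and does not change the lower ones.

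Induction, followed by Borel's lemma if $N=\infty$, gives a connection near each point of $Z$. A partition of unity extends these connections to $M$. $\square$

**Remark 1.4.** For $N=1$ the identity (e) is absent. Hence the integrability identity (5.26) of [GRS] follows from the other four conditions of their Theorem 5.18.

## 2. The Ricci tensor in Darboux coordinates.

From now on $n\ge4$, unless we say otherwise. Let $S^k$ be the space of symmetric covariant $k$-tensors on the standard symplectic $\mathbb R^n$. Contracting (1.1), we obtain
$$K(\Gamma)=\delta\Gamma-Q(\Gamma,\Gamma),\tag{2.1}$$
where
$$(\delta A)_{ij}=\omega^{kl}\partial_kA_{lij},\qquad Q(A,A')_{ij}=\tfrac12\,\omega^{kl}\omega^{mp}(A_{pik}A'_{ljm}+A'_{pik}A_{ljm}).$$

For constant covectors put $\langle\alpha,\beta\rangle=\omega^{kl}\alpha_k\beta_l$ and $\partial_\alpha=\omega^{kl}\alpha_l\partial_k$. Products of covectors are symmetrized tensor products. Then
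$$\delta(F\alpha\beta\gamma)=\tfrac13\big((\partial_\alpha F)\beta\gamma+(\partial_\beta F)\alpha\gamma+(\partial_\gamma F)\alpha\beta\big),\tag{2.2}$$
$$Q(\alpha^3,\beta^3)=-\langle\alpha,\beta\rangle^2\alpha\beta.\tag{2.3}$$

Let $B$ be the open unit ball and $\|\cdot\|_k$ the norm of the Sobolev space $H^k(B)$. Denote by $H^k_0$ the space of elements of $H^k(\mathbb R^n)$ supported in $\overline B$, and put $H_0^\infty=\bigcap_kH^k_0$. For a compactly supported $S^2$-valued function $f$, collect its moments of degree at most 2 into the vector
$$\mu(f)=\Big(\int x^\nu f\,dx\Big)_{|\nu|\le2}.$$
It belongs to a finite-dimensional space $W$. Put $d=\dim W$.

We will use the Bogovskii operators ([CM], Sect.3). Given $\theta\in C_c^\infty(B)$ with $\int\theta=1$, there are linear operators $T_1,\dots,T_n$, bounded from $H^k_0$ to $H^{k+1}_0$ for every $k\ge0$, such that
$$\sum_a\partial_aT_aF=F-\theta\int F\,dx.\tag{2.4}$$
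The next lemma is a simple consequence. For a general theory of such right inverses see [IMOT].

**Lemma 2.1.** *There is a linear operator $G$, bounded from $H_0^k(S^2)$ to $H_0^{k+1}(S^3)$ for every $k\ge0$, such that $\delta Gf=f$ whenever $\mu(f)=0$.*

**Proof.** Applying (2.4) three times, we get
$$F=\sum_{a,b,c}\partial_a\partial_b\partial_c\,T_cT_bT_aF+\sum_{|\nu|\le2}c_\nu\partial^\nu\theta$$
with constants $c_\nu$. If the moments of $F$ of degrees $0,1,2$ vanish, then taking these moments in turn shows that all $c_\nu$ vanish.

By (2.2),
$$\delta\big(3(\partial_\beta^2F)\alpha^2\beta-3(\partial_\alpha\partial_\beta F)\alpha\beta^2+(\partial_\alpha^2F)\beta^3\big)=(\partial_\beta^3F)\alpha^2.$$
The squares $\alpha^2$ span $S^2$, and every $\partial_a\partial_b\partial_c$ is a linear combination of operators $\partial_\beta^3$. So for each element $e$ of a basis of $S^2$ there are second order operators $D^e_{abc}$ with constant coefficients such that $\delta D^e_{abc}F=(\partial_a\partial_b\partial_cF)e$. For $f=\sum_ef_e\,e$ put
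$$Gf=\sum_{e,a,b,c}D^e_{abc}T_cT_bT_af_e.\qquad\square$$

Let us call $y\in C_c^\infty(\mathbb R^n,S^3)$ a *bump* if $\delta y=0$, and put $q(y)=\mu(Q(y,y))$. Note that $q$ is additive on bumps with disjoint supports. The following lemma is the only place where $n\ge4$ is needed.

**Lemma 2.2.** *For every open ball $B'$ and every $w\in W$ there is a bump $y$ supported in $B'$ with $q(y)=w$.*

**Proof.** 1) Let $\mathcal C\subset S^2$ be the set of the integrals $\int Q(y,y)\,dx$ over all bumps $y$. It is closed under multiplication by positive numbers. It is also closed under addition, because translations make supports disjoint. Finally, it is invariant under the linear symplectic group. Thus $\mathcal C\cap(-\mathcal C)$ is an invariant subspace of the irreducible representation $S^2$. We will show that it is not zero, so that $\mathcal C=S^2$.

Choose covectors $\alpha_1,\alpha_2,\beta_1,\beta_2$ with $\langle\alpha_i,\beta_j\rangle=\delta_{ij}$ and $\langle\alpha_1,\alpha_2\rangle=\langle\beta_1,\beta_2\rangle=0$. For $F,F'\in C_c^\infty(\mathbb R^n)$ put
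$$y=(\alpha_1\partial_{\alpha_2}-\alpha_2\partial_{\alpha_1})^3F,\qquad y'=(\beta_1\partial_{\beta_2}-\beta_2\partial_{\beta_1})^3F'.$$
Replacing $\partial_k$ by $\xi_k$ turns these two operators into $\gamma^3$ and $\gamma'^3$, where
$$\gamma=\langle\xi,\alpha_2\rangle\alpha_1-\langle\xi,\alpha_1\rangle\alpha_2,\qquad \gamma'=\langle\xi,\beta_2\rangle\beta_1-\langle\xi,\beta_1\rangle\beta_2.$$
Since $\langle\xi,\gamma\rangle=\langle\xi,\gamma'\rangle=0$, both $y$ and $y'$ are bumps. They take values in the symmetric cubes of isotropic planes, so $Q(y,y)=Q(y',y')=0$ by (2.3). Integration by parts and (2.3) give
$$\int Q(y,y')\,dx=\int F'\,\Pi(\partial)F\,dx,\qquad \Pi(\xi)=\langle\gamma,\gamma'\rangle^2\gamma\gamma'.$$
The polynomial $\Pi$ is not zero, because
$$\langle\gamma,\gamma'\rangle=\langle\xi,\alpha_1\rangle\langle\xi,\beta_1\rangle+\langle\xi,\alpha_2\rangle\langle\xi,\beta_2\rangle.$$
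Hence the integral is non-zero for suitable $F,F'$. The bumps $y+y'$ and $y-y'$ then give opposite non-zero elements of $\mathcal C$.

2) Let $x_0\in B'$ and $e\in S^2$. By 1) there is a bump $y$ with $\int Q(y,y)\,dx=e$. The bumps $y_\tau(x)=\tau^{-n/2}y((x-x_0)/\tau)$ concentrate at $x_0$, and
$$q(y_\tau)\to(x_0^\nu e)_{|\nu|\le2}\quad\text{as }\tau\to0.$$
These limits span $W$, since a polynomial vanishing on $B'$ is zero. Choose a basis $v_1,\dots,v_d$ of $W$ among them.

Moving the points $x_0$ slightly to make them distinct, and using both $e$ and $-e$, we get $2d$ bumps $y_j^\pm$ with disjoint supports in $B'$ such that $q(y_j^\pm)$ is as close to $\pm v_j$ as we wish. Then every element of $W$ is a non-negative linear combination of the vectors $q(y_j^\pm)$. It remains to use
$$q\Big(\sum c_j^\pm y_j^\pm\Big)=\sum(c_j^\pm)^2q(y_j^\pm).\qquad\square$$

## 3. Changing the Ricci tensor in a ball.

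Fix an integer $s>n/2$. For $k\ge s$ we have $\|Q(A,A')\|_k\le C_k\|A\|_k\|A'\|_k$, and $Q(A,A')\in H_0^k$ if one of the factors is in $H_0^k$.

Below, $P$ is a compact polyhedron of parameters, and families indexed by $t\in P$ are continuous in the $C^\infty$ topology. For the existence statements alone it is enough to take $P$ to be a point.

**Proposition 3.1.** *For every integer $\kappa\ge0$ there are positive constants $\eta,C_s,C_{s+1},\dots$ with the following property. Let $\dim P\le\kappa$, and let $\Gamma_t\in C^\infty(\overline B,S^3)$ and $E_t\in H_0^\infty(S^2)$ be families such that*
$$\|\Gamma_t\|_s\le\eta,\qquad \varepsilon_t:=\|E_t\|_s^{1/2}\le\eta.$$
*Then there is a family $A_t\in H_0^\infty(S^3)$ such that*
$$K(\Gamma_t+A_t)=K(\Gamma_t)+E_t,\tag{3.1}$$
$$\|A_t\|_s\le C_s\varepsilon_t,\tag{3.2}$$
$$\|A_t\|_{k+1}\le C_{k+1}\big(\varepsilon_t+\|E_t\|_k+\|\Gamma_t\|_k\|A_t\|_k+\|A_t\|_k^2\big),\qquad k\ge s.\tag{3.3}$$

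**Proof.** We often omit $t$. By (2.1), the equation to be solved is
$$\delta A=E+2Q(\Gamma,A)+Q(A,A).\tag{3.4}$$

1) *A supply of bumps.* Fix a basis $e_1,\dots,e_d$ of $W$. For each $j$, each sign $\pm$ and each $c=0,\dots,\kappa$, take $d+1$ bumps with $q=\pm e_j$. By Lemma 2.2 we can choose all these bumps to have pairwise disjoint supports in $B$.

Let $\Sigma^\pm_{j,c}$ consist of the linear combinations of the corresponding $d+1$ bumps in which the squares of the coefficients add up to 1. Then $q=\pm e_j$ on $\Sigma^\pm_{j,c}$. The constants $C$ below depend on these choices, but not on $\eta$, $\Gamma$ or $E$.

2) *Removing the linear term.* For small $\eta$ the operator
$$J=\big(I-2Q(\Gamma,G\,\cdot\,)\big)^{-1}$$
exists on $H_0^s(S^2)$, depends continuously on $t$, and satisfies $\|J-I\|\le C\eta$. Define a linear map from bumps in $B$ to $W$ by
$$\ell_t(y)=2\mu\big(JQ(\Gamma_t,y)\big).$$
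On $P'=\{t:\varepsilon_t>0\}$ we will construct continuous families $y_j^\pm(t)$, lying in a fixed bounded subset of the span of our bumps and having disjoint supports for different $(j,\pm)$, such that
$$q(y_j^\pm(t))=\pm e_j,\qquad |\ell_t(y_j^\pm(t))|\le\eta\varepsilon_t.\tag{3.5}$$

Since $d+1>\dim W$, for each $t_0\in P'$ the map $\ell_{t_0}$ has a zero on every sphere $\Sigma^\pm_{j,c}$. Choose one zero on each sphere. These zeros satisfy $|\ell_t(y)|<\eta\varepsilon_t/(\kappa+1)$ for all $t$ in a neighborhood of $t_0$. Take a locally finite triangulation of $P'$ in which the open star of every vertex lies in one of these neighborhoods.

Let $\varphi_\sigma$ be the barycentric coordinates of the barycentric subdivision, indexed by the simplices $\sigma$ of the triangulation. They form a partition of unity, and $\varphi_\sigma\varphi_{\sigma'}=0$ for distinct simplices of equal dimension. For each $\sigma$ there is $y^\pm_{j,\sigma}\in\Sigma^\pm_{j,\dim\sigma}$ which satisfies the above inequality wherever $\varphi_\sigma>0$. Put
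$$y_j^\pm(t)=\sum_\sigma\sqrt{\varphi_\sigma(t)}\;y^\pm_{j,\sigma}.$$
At most $\kappa+1$ terms are non-zero, and they have disjoint supports. This gives (3.5).

3) *The fixed point.* Let $t\in P'$. For $w=\sum w_je_j$ put
$$a=a(w)=\sum_j\Big(\big(1+\tfrac{w_j}4\big)y_j^++\big(1-\tfrac{w_j}4\big)y_j^-\Big).$$
Then $\delta a=0$ and $q(a(w))=w$. We look for a solution in the form
$$A=\varepsilon a+Gf,\qquad f=2\varepsilon JQ(\Gamma,a)+\varepsilon^2Ju,$$
with unknowns $w\in W$ and $u\in H_0^s(S^2)$.

By the definition of $J$ we have $f-2Q(\Gamma,A)=\varepsilon^2u$. If $\mu(f)=0$, then $\delta A=f$ by Lemma 2.1. Writing
$$b=\varepsilon^{-1}A=a+2GJQ(\Gamma,a)+\varepsilon GJu,$$
we see that (3.4) follows from the system
$$u=\varepsilon^{-2}E+Q(b,b),\qquad \mu(Ju)+\varepsilon^{-1}\ell_t(a)=0.\tag{3.6}$$

Introduce new unknowns $(v,z)\in H_0^s(S^2)\times W$ by
$$w=z-\mu(\varepsilon^{-2}E+v),\qquad u=\varepsilon^{-2}E+Q(a(w),a(w))+v.$$
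Then $\mu(u)=z$, and (3.6) becomes
$$v=Q(b,b)-Q(a,a),\qquad z=-\mu\big((J-I)u\big)-\varepsilon^{-1}\ell_t(a).\tag{3.7}$$

Consider the closed unit ball in the space of pairs $(v,z)$. Since $\|\varepsilon^{-2}E\|_s\le1$, the quantities $w,a,u$ and their first derivatives with respect to $(v,z)$ are bounded by $C$ on this ball. The quantities $b-a$, $(J-I)u$ and $\varepsilon^{-1}\ell_t(a)$, together with their first derivatives, are bounded by $C\eta$. For the last one we use (3.5).

So for small $\eta$ the right hand side of (3.7) maps the ball into itself and has Lipschitz constant at most $1/2$. Its fixed point depends continuously on $t\in P'$. It gives a solution of (3.4) which satisfies (3.2).

4) *Regularity.* The solution satisfies
$$A=\varepsilon a+G\big(E+2Q(\Gamma,A)+Q(A,A)\big),$$
and $a$ stays in a bounded subset of a fixed finite-dimensional space of smooth tensors. Since $G$ gains one derivative, induction in $k$ gives $A\in H_0^\infty$, the estimate (3.3), and continuity on $P'$ in every $H_0^k$.

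Put $A_t=0$ outside $P'$. Continuity at these points follows from (3.2) and (3.3), again by induction in $k$. $\square$

**Remark 3.2.** Let $P$ be a point. Fix any $\varepsilon\in(0,\eta]$, and choose $y_j^\pm$ in the kernel of $\ell$. Then step 3) works for all $E\in H_0^s$ with $\|E\|_s<\varepsilon^2$. By the implicit function theorem the solution $A(E)\in H_0^{s+1}$ depends smoothly on $E$, and $A(0)\in H_0^\infty$ by step 4). Differentiating (3.1) at $E=0$, we see that the range of the linearization of $K$ at $\Gamma+A(0)$ contains $H_0^s(S^2)$.

## 4. Connections with prescribed Ricci tensor.

We say that a tensor field is *flat on a set* if it vanishes there together with all its derivatives. First we remove the smallness assumptions from Proposition 3.1 by working on many small balls.

**Proposition 4.1.** *Let $O\subset\mathbb R^n$ be a bounded open set. Let $\Gamma_t$ and $E_t$, $t\in P$, be families of smooth $S^3$-valued and $S^2$-valued functions on $\mathbb R^n$, with $E_t$ flat on $\mathbb R^n\setminus O$. Then there is a family $A_t$, flat on $\mathbb R^n\setminus O$, such that*
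$$K(\Gamma_t+A_t)=K(\Gamma_t)+E_t,$$
*and $A_t=0$ whenever $E_t=0$.*

**Proof.** All estimates below are uniform in $t$, which we omit. For $0<\lambda\le1$ put
$$r(x)=\tfrac1{10}\min\{\lambda,\operatorname{dist}(x,\mathbb R^n\setminus O)\}.$$
The Whitney construction ([H], Sect.1.4) gives balls $B_i$, $i=1,2,\dots$, with centers $x_i\in O$ and radii $r_i=r(x_i)$, and a partition of unity $\chi_i\in C_c^\infty(B_i)$ on $O$. They have the following properties, with constants independent of $\lambda$:

- each closed ball meets at most $N_0$ others;
- the radii of intersecting balls differ at most by the factor 2;
- $|\partial^\nu\chi_i|\le C_\nu r_i^{-|\nu|}$.

The closed balls lie in $O$, and $r_i\to0$.

For $S^3$-valued functions put $T^{[i]}(x)=r_iT(x_i+r_ix)$. For $S^2$-valued functions use the factor $r_i^2$ instead of $r_i$. By (2.1), $K(\Gamma^{[i]})=K(\Gamma)^{[i]}$. With $E_i=\chi_iE$ we have
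$$\|\Gamma^{[i]}\|_k\le C_k'r_i,\qquad \varepsilon_i:=\|E_i^{[i]}\|_s^{1/2}\le Cr_i,$$
where the constants do not depend on $\lambda$ or $i$.

We construct $A_i$, supported in $\overline B_i$, by induction. Put $\Gamma_i=\Gamma+A_1+\dots+A_{i-1}$, and let $A_i^{[i]}$ be the tensor which Proposition 3.1 associates with $\Gamma_i^{[i]}$ and $E_i^{[i]}$.

Let us check that the proposition applies. Since intersecting balls have comparable radii,
$$\|\Gamma_i^{[i]}\|_k\le C_k''\Big(r_i+\sum_{j<i,\ B_j\cap B_i\ne\emptyset}\|A_j^{[j]}\|_k\Big).\tag{4.1}$$
The sum has at most $N_0$ terms. For $k=s$ each of them is at most $C_s\varepsilon_j$, by (3.2) at the earlier steps. Therefore $\|\Gamma_i^{[i]}\|_s$ and $\varepsilon_i$ are at most $C\lambda$, with $C$ independent of $i$ and $\lambda$. We fix $\lambda$ so that $C\lambda\le\eta$. Then the induction never stops, and
$$K(\Gamma_{i+1})=K(\Gamma)+E_1+\dots+E_i.\tag{4.2}$$

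For this fixed $\lambda$ the radius $r_i$ is comparable with the distance from $x_i$ to $\mathbb R^n\setminus O$. Since $E$ is flat there, $\|E_i^{[i]}\|_k=O(r_i^m)$ for all $k$ and $m$. We claim that also
$$\|A_i^{[i]}\|_k=O(r_i^m)\quad\text{for all }m\text{ and all }k\ge s.$$
For $k=s$ this follows from (3.2). If it holds for some $k$, then the norms $\|\Gamma_i^{[i]}\|_k$ are bounded by (4.1), and (3.3) gives the claim for $k+1$.

By the Sobolev embedding, $\|A_i\|_{C^k}=O(r_i^m)$ for all $k,m$. The supports have bounded overlap, so $A=\sum A_i$ converges in every $C^k(\mathbb R^n)$, uniformly in $t$. Every term is flat on $\mathbb R^n\setminus O$, hence so is $A$. Passing to the limit in (4.2), we obtain the equation. If $E_t=0$, then all the terms vanish at this $t$ by (3.2). $\square$

**Theorem 4.2.** *Let $(M,\omega)$ be a symplectic manifold of dimension at least 4, and let $Z\subset M$ be a closed set, possibly empty. Let $\Gamma_t$ and $K_t$, $t\in P$, be families of symplectic connections and of symmetric 2-tensors such that $K_t-K(\Gamma_t)$ is flat on $Z$. Then there is a family of symplectic connections $\Gamma_t'$ such that:*

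(i) *$K(\Gamma'_t)=K_t$ on $M$;*

(ii) *$\Gamma'_t-\Gamma_t$ is flat on $Z$;*

(iii) *$\Gamma'_t=\Gamma_t$ for every $t$ for which $K(\Gamma_t)=K_t$.*

*In particular, every symmetric 2-tensor on $M$ is the Ricci tensor of a symplectic connection.*

**Proof.** Put $E_t=K_t-K(\Gamma_t)$. Take a locally finite cover of $M$ by open sets $U_1,U_2,\dots$, each with compact closure inside a Darboux chart, and a partition of unity $\psi_j\in C_c^\infty(U_j)$.

At the $j$-th step apply Proposition 4.1 in the $j$-th chart to the set $O=U_j\setminus Z$, the tensor $\psi_jE_t$, and the connection obtained at the previous step. Here the Christoffel symbols are extended from a neighborhood of $\overline U_j$ to $\mathbb R^n$ by a cut-off function.

The resulting correction extends by zero to $M$. It is supported in $\overline U_j$, is flat on $Z$, and adds exactly $\psi_jE_t$ to the Ricci tensor. The sum of the corrections is locally finite, and adding it to $\Gamma_t$ gives (i)–(iii). $\square$

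**Corollary 4.3.** *Let $K-K(\Gamma)$ be flat on $Z$. The space of all symplectic connections with Ricci tensor $K$ and with the same infinite jet as $\Gamma$ along $Z$ is non-empty and weakly contractible in the compact-open $C^\infty$ topology.*

**Proof.** The space is non-empty by the theorem. A continuous map from a sphere into it extends, by taking the cone with vertex $\Gamma$, to a family of symplectic connections parametrized by a ball. All of them have the given jet along $Z$. Apply Theorem 4.2 to this family with $K_t=K$. By (iii) the boundary values do not change. $\square$

## 5. Symplectic Einstein manifolds.

Now we can combine the description of the curvature at a point with the global Einstein equation.

**Theorem 5.1.** *Let $(M,\omega)$ be a symplectic manifold of dimension at least 4, let $Z\subset M$ be closed and discrete, and let $0\le N\le\infty$. Tensors $R_{ijkl,a_1,\dots,a_r}$, $0\le r<N+1$, given at the points of $Z$, are the covariant derivatives of the curvature of a Ricci flat symplectic connection on $M$ if and only if they form curvature sequences and*
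$$\omega^{kl}R_{likj,a_1,\dots,a_r}=0,\qquad 0\le r<N+1.\tag{5.1}$$

**Proof.** The necessity is clear. For the converse, realize the tensors by a connection $\Gamma$ from Theorem 1.3. By (5.1) the covariant derivatives of $K(\Gamma)$ of orders at most $N$ vanish on $Z$. Hence so do its partial derivatives of these orders. If $N=\infty$, we apply Theorem 4.2 with the prescribed Ricci tensor equal to $0$.

Let $N<\infty$, and take Darboux coordinates centered at a point of $Z$. The lowest non-zero Taylor term of $K(\Gamma)$ has some degree $m\ge N+1$. Write it as a finite sum $\sum F_\alpha\alpha^2$ with non-zero covectors $\alpha$, and choose homogeneous polynomials $H_\alpha$ with $\partial_\alpha H_\alpha=-F_\alpha$.

By (2.1) and (2.2), adding $\sum H_\alpha\alpha^3$ to $\Gamma$ removes this term and creates only terms of higher degree. It does not change the $(N+1)$-jet of $\Gamma$, so the prescribed tensors are preserved. Repeating this step, and using Borel's lemma and cut-off functions, we make $K(\Gamma)$ flat on $Z$. Theorem 4.2 now applies. $\square$

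**Corollary 5.2.** (i) *Every symplectic manifold of dimension at least 4 has a Ricci flat symplectic connection.*

(ii) *A closed connected symplectic manifold of positive dimension has such a connection if and only if it is not a surface of genus different from 1.*

(iii) *Every closed symplectic manifold has a preferred symplectic connection.*

**Proof.** Part (i) is contained in Theorem 4.2, so it remains to consider closed surfaces. In dimension 2 the identity $\omega^{kl}R_{ijkl}=2K_{ij}$ ([GRS], Proposition 3.5) shows that a Ricci flat symplectic connection has zero curvature. A closed oriented surface with a flat symmetric connection is a torus ([Be], [Mi]).

On the other hand, by Moser's theorem on volume forms, $\omega$ is the area form of a metric of constant curvature. Its Levi-Civita connection is symplectic and preferred, and on the torus it is flat. $\square$

**Corollary 5.3.** *Let $\dim M\ge4$. A Ricci flat symplectic connection given near a closed subset of $M$ coincides, on a smaller neighborhood of this subset, with a Ricci flat symplectic connection defined on all of $M$. In particular, every germ of an $n$-dimensional symplectic Einstein manifold, $n\ge4$, occurs in every symplectic manifold of dimension $n$.*

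**Proof.** Extend the connection from a smaller neighborhood to $M$ by a partition of unity. Apply Theorem 4.2, taking for $Z$ a still smaller closed neighborhood. The last statement follows by the Darboux theorem. $\square$

Finally we turn to real-analytic Fedosov manifolds. We need two theorems of C.B.Morrey. A closed analytic manifold has an analytic embedding into a Euclidean space [M1]. Hence it carries an analytic Riemannian metric, and analytic tensor fields are dense among the smooth ones. Also, $C^{2,1/2}$ solutions of analytic elliptic systems of second order are analytic [M2].

**Theorem 5.4.** *On a closed real-analytic symplectic manifold of dimension at least 4, every real-analytic symmetric 2-tensor $K$ is the Ricci tensor of a real-analytic symplectic connection.*

**Proof.** We may assume that $M$ is connected. Let $\Gamma$ be a smooth solution. The linearization of the Ricci tensor at $\Gamma$ is
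$$(L_\Gamma A)_{ij}=\omega^{kl}\nabla_kA_{lij}.$$
On a sufficiently small Darboux ball, rescaled to $B$ as in Sect.4, we have $\|\Gamma\|_s\le\eta$. By Remark 3.2 we can change $\Gamma$ in this ball, keeping its Ricci tensor, so that the range of $L_\Gamma$ contains all smooth symmetric 2-tensors supported in the ball.

Fix an analytic metric, and let $L_\Gamma^*$ be the formal adjoint. The symbol of $L_\Gamma$ is surjective by (2.2), so $L_\Gamma L_\Gamma^*$ is elliptic and self-adjoint. Let us show that its kernel is zero.

An element of the kernel corresponds to a smooth symmetric tensor $h^{ij}$ which annihilates the range of $L_\Gamma$ under integration against the symplectic volume. Therefore $h$ vanishes on the ball. Lowering the indices by $\omega$ and integrating by parts, we find that the complete symmetrization of $\nabla h$ is zero. Thus $h(\dot c,\dot c)$ is constant along every geodesic $c$.

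If a geodesically convex open set meets the interior of the zero set of $h$, then at each of its points the quadratic form $h$ vanishes on an open set of vectors. So $h$ vanishes on this convex set. By connectedness $h=0$. Hence $L_\Gamma L_\Gamma^*:C^{2,1/2}\to C^{0,1/2}$ is invertible.

The metric determines an analytic symplectic connection ([BCGRS], Sect.2.1). Adding analytic symmetric 3-tensors to it, we find analytic symplectic connections $\Gamma_1$ arbitrarily $C^2$-close to $\Gamma$. For such a $\Gamma_1$ the implicit function theorem gives a solution $u\in C^{2,1/2}$ of
$$K(\Gamma_1+L_{\Gamma_1}^*u)=K.$$
This is a semilinear elliptic system with analytic coefficients, so $u$ is analytic. The required connection is $\Gamma_1+L^*_{\Gamma_1}u$. $\square$

**Remark 5.5.** Corollary 5.2 shows that the dimension restriction in Theorems 4.2 and 5.1 cannot be removed. We do not describe which tensors are Ricci tensors on a given symplectic surface, where $K$ determines the whole curvature. We also leave open whether Theorem 5.4 holds for non-compact manifolds.

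## References.

[Be] J.-P.Benzécri: Sur les variétés localement affines et localement projectives. Bull. Soc. Math. France, **88** (1960), 229-332

[BCGRS] P.Bieliavsky, M.Cahen, S.Gutt, J.Rawnsley, L.Schwachhöfer: Symplectic connections. Int. J. Geom. Methods Mod. Phys., **3** (2006), 375-420

[BC] F.Bourgeois, M.Cahen: A variational principle for symplectic connections. J. Geom. Phys., **30** (1999), 233-265

[CG] M.Cahen, S.Gutt: Reduction, induction and Ricci flat symplectic connections. arXiv:math/0509014

[CM] M.Costabel, A.McIntosh: On Bogovskiĭ and regularized Poincaré integral operators for de Rham complexes on Lipschitz domains. Math. Z., **265** (2010), 297-320

[CR] S.Czimek, I.Rodnianski: Obstruction-free gluing for the Einstein equations. arXiv:2210.09663

[D] S.Dubrovskiy: Moduli space of Fedosov structures. arXiv:math/0310469

[Ga] J.Gasqui: Connexions à courbure de Ricci donnée. Math. Z., **168** (1979), 167-179

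[GRS] I.Gelfand, V.Retakh, M.Shubin: Fedosov manifolds. Adv. Math., **136** (1998), 104-140; arXiv:dg-ga/9707024

[GMN] A.Gordillo-Merino, R.Martínez-Bohórquez, J.Navarro-Garmendia: On invariant operations of Fedosov structures. arXiv:2301.10285

[G] M.Gromov: Partial differential relations. Springer-Verlag, 1986

[H] L.Hörmander: The analysis of linear partial differential operators I. Springer-Verlag, 1983

[IMOT] P.Isett, Y.Mao, S.-J.Oh, Z.Tao: Integral formulas for under/overdetermined differential operators via recovery on curves and the finite-dimensional cokernel condition I: General theory. arXiv:2509.04617

[KB] O.Kowalski, M.Belger: Riemannian metrics with the prescribed curvature tensor and all its covariant derivatives at one point. Math. Nachr., **168** (1994), 209-225

[MOT] Y.Mao, S.-J.Oh, Z.Tao: Initial data gluing in the asymptotically flat regime via solution operators with prescribed support properties. arXiv:2308.13031

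[Mi] J.Milnor: On the existence of a connection with curvature zero. Comment. Math. Helv., **32** (1958), 215-223

[M1] C.B.Morrey: The analytic embedding of abstract real-analytic manifolds. Ann. of Math., **68** (1958), 159-201

[M2] C.B.Morrey: On the analyticity of the solutions of analytic non-linear elliptic systems of partial differential equations. I. Amer. J. Math., **80** (1958), 198-218

[OM] B.Opozda, W.Mikulski: Cauchy-Kowalevski's theorem applied for counting geometric structures. arXiv:1605.06248
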